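\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tri}{\operatorname{Tri}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\Sp}{\mathbb S}

\begin{document}
\title[Eight-Dimensional Division Composition Algebras]{Classification of the Eight-Dimensional Real Division Composition Algebras}
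\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all eight-dimensional real division composition algebras up to isomorphism, with no assumption on their derivations. Apart from exceptional families with at most four parameters, which we list, these algebras are described by an action of $SO_4\times\Z_2$. We solve the normal form problem for this action by linear equations and inequalities. As an application, we show that exactly thirteen finite groups occur as automorphism groups of such algebras.
\end{abstract}

\maketitle

\section{Introduction}
A non-zero real algebra is called absolute valued if it carries a multiplicative norm. In finite dimension these algebras are the real division composition algebras, and Albert \cite{Al} showed in 1947 that each of them is an orthogonal isotope of $\R$, $\C$, $\HH$ or $\OO$. Up to dimension four the isomorphism classes are known \cite{Ra,Fo}. In dimension eight they depend on 28 parameters, and the isomorphism criterion \cite{Ca} involves triality.

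Work on dimension eight has taken two directions. The first is to reformulate the problem. Alsaody expressed it through an action of $SO_8$ on pairs of orthogonal maps \cite{A1} and, extending \cite{CKT}, as a conjugacy problem for pairs of outer automorphisms of a group of type $D_4$ \cite{A3}. These results do not provide representatives of the isomorphism classes. The second is to classify special algebras. Cuenca Mira, Darp\"o and Dieterich \cite{CDD} did so for the algebras with a one-sided unity or a non-zero central idempotent. Alsaody \cite{A2}, building on P\'erez-Izquierdo \cite{P}, did so for the algebras with a non-abelian derivation algebra. To our knowledge, the general problem has remained open.

In this paper we remove the hypothesis on derivations from the classification in \cite{A2}. Our main result, Theorem \ref{T: Main}, gives a list in which every eight-dimensional real division composition algebra occurs exactly once up to isomorphism. The generic part of the list and its exceptional families are given by free parameters. The remaining members are specified by explicit equations and inequalities on two unit quaternions and an orthogonal matrix. We follow the strategy of \cite{A2} and \cite{CDD} of passing to normal form problems for smaller groups, but the proof does not rely on their classifications.

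After the preliminaries, we normalize in Section 2 one of the two maps defining an isotope. In Section 3 we show that most algebras determine a quaternion subalgebra of an octonion algebra, which reduces the acting group to $SO_4\times\Z_2$. The algebras to which this construction does not apply are classified in Section 4. In Section 5 we solve the normal form problem for $SO_4\times\Z_2$ and state the classification. Section 6 applies it to the algebras without non-zero derivations, whose automorphism groups turn out to be exactly thirteen in number.

\subsection{Preliminaries}
Let $\mathcal A_8$ be the category of eight-dimensional real division composition algebras and their isomorphisms. Each object is a Euclidean space, and isomorphisms are isometries. We write $(x|y)$ for the inner product, $\langle x_1,\ldots,x_n\rangle$ for the real span, and $\sigma_E$ for the map which is $-1$ on a subspace $E$ and $1$ on $E^\bot$. We set $\omega=e^{2\pi i/3}$. A \emph{transversal} of a group action is a set meeting each orbit exactly once.

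If $V\in\mathcal A_8$ has product $*$ and $f,g\in O(V)$, the \emph{isotope} $V_{f,g}$ is $V$ with the product $f(x)*g(y)$. The algebra $V$ is \emph{symmetric} if $(x*y|w)=(x|y*w)$ identically. An example is the para-octonion algebra $S$, which is $\OO$ with the product $x*y=\bar x\bar y$. For symmetric $V$ we set
\[\Tri(V)=\{\phi=(\phi_0,\phi_1,\phi_2)\in O(V)^3\mid \phi_0(x*y)=\phi_1(x)*\phi_2(y)\text{ for all }x,y\}.\]
The following is known; see \cite[\S35]{KMRT}, \cite{Al} and \cite{Ca}.

\begin{Prp}\label{P: Triality} Let $V\in\mathcal A_8$ be symmetric.
\begin{enumerate}[(i)]
\item The group $\Tri(V)$ lies in $SO(V)^3$ and is isomorphic to $\mathrm{Spin}_8$, the map $\phi\mapsto\phi_0$ being the double cover of $SO(V)$. Its centre consists of the triples of signs with product $1$.
\item The map $\theta(\phi)=(\phi_1,\phi_2,\phi_0)$ is an automorphism of $\Tri(V)$, whose fixed point group is $\Aut(V)$, embedded diagonally.
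\item Each $A\in\mathcal A_8$ is isomorphic to some $V_{f,g}$. The isomorphisms $V_{f,g}\to V_{f',g'}$ are the maps $\phi_0$, where $\phi\in\Tri(V)$ and $(f',g')=(\phi_1f\phi_0^{-1},\phi_2g\phi_0^{-1})$.
\end{enumerate}
\end{Prp}

We also need three classical facts; see \cite{Si}, \cite[IV.4]{BtD} and \cite[Theorem 3.4]{Bo}.

\begin{Prp}\label{P: Lie} Let $\vartheta$ be an automorphism of a compact connected Lie group $G$, and let $T$ be a maximal torus of the fixed point group $G^\vartheta$.
\begin{enumerate}[(i)]
\item If $\vartheta$ has finite order, the centralizer of $T$ is a $\vartheta$-stable maximal torus of $G$.
\item If $\vartheta$ has finite order, each element of $G$ equals $\vartheta(\phi)t\phi^{-1}$ for some $\phi\in G$ and $t\in T$.
\item If $G$ is simply connected, then $G^\vartheta$ is connected.
\end{enumerate}
\end{Prp}

\subsection{Signs}
By Proposition \ref{P: Triality}, the pair $(\det f,\det g)$ is an invariant of any algebra isomorphic to $S_{f,g}$. We call it the \emph{sign}; it is the double sign of \cite{DD} in another normalization. Following an idea used by Knuth \cite{Kn} for semifields, we define the \emph{shift} $A^{\mathrm c}$ of $A\in\mathcal A_8$ as the space $A$ with the product $\circ$ given by $(x\circ y|w)=(yw|x)$.

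\begin{Lma}\label{L: Shift} The shift is an automorphism of order three of $\mathcal A_8$, acting as the identity on morphisms. It permutes the signs $(+,-)$, $(-,-)$ and $(-,+)$ cyclically.
\end{Lma}

\begin{proof} For $A=S_{f,g}$ we have $(x\circ y|w)=(f(y)*g(w)|x)=(x*f(y)|g(w))$. Hence $g$ is an isomorphism $A^{\mathrm c}\to S_{g^{-1},fg^{-1}}$, which shows that $A^{\mathrm c}\in\mathcal A_8$ and gives its sign. The rest holds because isomorphisms are the isometries preserving the form $(xy|w)$.
\end{proof}

It therefore suffices to classify the algebras $S_{f,g}$ with $\det f=1$.

\section{Reduction to Conjugation Actions}
We write $\C=\langle1,i\rangle$, $\HH=\langle 1,i,j,k\rangle$ and $\OO=\HH\oplus\HH z$, with
\[(a+bz)(c+dz)=(ac-\bar db)+(da+b\bar c)z.\]
The unit spheres of $\C$ and $\HH$ are $\Sp^1$ and $\Sp^3$, and $\kappa_r(x)=rx\bar r$ for $r\in\Sp^3$ and $x\in\HH$.

The group $G_2=\Aut(\OO)=\Aut(S)$ is transitive on the orthonormal triples $(x,y,w)$ in $\im\OO$ with $w\bot xy$. The stabilizer $G_2^\HH\simeq SO_4$ of $\HH$ consists of the maps
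\[\gamma_{p,q}(a+bz)=pa\bar p+(qb\bar p)z,\qquad p,q\in\Sp^3,\]
where $(p,q)$ is determined up to a common sign. Left multiplication by $\C$ makes $\C^\bot$ a complex space with unitary basis $(j,z,jz)$, and this identifies the stabilizer of $i$ with $SU_3$. The stabilizer of $\C$ is generated by $SU_3$ and $\gamma_{j,j}$, which acts on $\OO=\C\oplus\C^3$ by complex conjugation. The maps
\[t_{\alpha,\beta}=\gamma_{e^{i\alpha},e^{i\beta}}=\diag\left(e^{2i\alpha},e^{i(\beta-\alpha)},e^{-i(\alpha+\beta)}\right)\in SU_3\]
form a maximal torus $T$ of $G_2$. We set $\tau=t_{0,2\pi/3}$ and
\[\Delta=\{t_{\alpha,\beta}\mid 0\leq\beta<\alpha<\pi/3\}\cup\{t_{0,\beta}\mid 0\leq\beta\leq\pi\}.\]

Write $f\sim f'$ if $f'=\phi_1f\phi_0^{-1}$ for some $\phi\in\Tri(S)$. The next result is an instance of the classical theory of twisted conjugacy classes \cite{Si}. We prove it because the choice of representatives matters later.

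\begin{Prp}\label{P: First}
\begin{enumerate}[(i)]
\item For each $f\in SO_8$ there is a unique $t\in\Delta$ with $f\sim t$.
\item Let $t\in\Delta\setminus\{\tau\}$. Then $\phi\in\Tri(S)$ satisfies $\phi_1t=t\phi_0$ if and only if $\phi=(\varepsilon\gamma,\varepsilon\gamma,\gamma)$, where $\varepsilon=\pm1$ and $\gamma\in G_2$ commutes with $t$.
\item If $t\in\Delta\setminus\{1\}$, the centralizer of $t$ in $G_2$ lies in $G_2^\HH$.
\end{enumerate}
\end{Prp}

\begin{proof} (i) The map $\nu\mapsto\theta(\nu)\nu^{-1}$ is a bijection of the centre of $\Tri(S)$. Hence for $\psi,\psi'\in\Tri(S)$ we have $\psi_0\sim\psi'_0$ if and only if $\psi'=\theta(\phi)\psi\phi^{-1}$ for some $\phi$. By Proposition \ref{P: Lie}(ii), each class meets $T$.

Conjugation in $G_2$ permutes the diagonal entries of $t\in T$ arbitrarily and takes $t$ to $t^{-1}$. By the Moufang identity, the maps $\phi_0(x)=\omega x\omega$, $\phi_1(x)=x\bar\omega$ and $\phi_2(x)=\bar\omega x$ form an element of $\Tri(S)$. It takes $t$ to the matrix $\omega t\in SU_3$.

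These three operations generate the relation $\sim$ on $T$. To see this, consider the automorphism $\vartheta_t(\phi)=t^{-1}\theta(\phi)t$. If $t\sim t'$, then $\vartheta_t$ and $\vartheta_{t'}$ are conjugate. The complexified Lie algebra of $\Tri(S)$ is the sum of the $G_2$-module $\mathfrak g_2\otimes\C$ and two copies of $\im\OO\otimes\C$, on which $\theta$ acts by $1$, $\omega$ and $\bar\omega$. Let $\chi=\chi(t)$ be the trace of $t$ on $\C^3$. The traces of $t$ on $\mathfrak g_2$ and $\im\OO$ are $|\chi|^2-1+2\re\chi$ and $1+2\re\chi$, and $\chi(t^2)=\chi^2-2\bar\chi$. Hence, on the Lie algebra,
\[\tr\vartheta_t=|\chi|^2-2,\qquad \tr\vartheta_t^2=|\chi|^4+4|\chi|^2-4\re\chi^3-2.\]
These numbers determine $\chi$ up to complex conjugation and powers of $\omega$. The claim follows, since $\chi$ determines the conjugacy class of $t$ in $SU_3$.

The Weyl alcove of $SU_3$ is an equilateral triangle, and inversion and multiplication by $\omega$ generate its symmetry group. A transversal for this group is the cell $0\leq\beta\leq\alpha\leq\pi/3$ of the barycentric subdivision. Replacing two of its sides by means of $t_{\alpha,\alpha}\sim t_{0,2\alpha}$ and $t_{\pi/3,\beta}\sim t_{0,\pi-\beta}$ gives $\Delta$.

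(ii) Sufficiency is clear. If $\phi_1t=t\phi_0$, then $\theta(\phi)t\phi^{-1}t^{-1}$ is central, so $\phi=\nu\gamma$ with $\nu$ central and $\vartheta_t(\gamma)=\gamma$. Since $t\in\Delta\setminus\{\tau\}$, neither $\omega$ nor $\bar\omega$ is an eigenvalue of $t$. Thus the fixed point algebra of $\vartheta_t$ lies in $\mathfrak g_2$, and $\gamma\in G_2$ by Proposition \ref{P: Lie}(iii). Hence $\gamma$ commutes with $t$, and $\nu_0=\nu_1$.

(iii) The eigenvalues of $t_{\alpha,\beta}$ are $1,e^{\pm2i\alpha}$ on $\HH$ and $e^{\pm i(\alpha\pm\beta)}$ on $\HH z$. For $t\in\Delta\setminus\{1\}$ these two sets are disjoint.
\end{proof}

The isotope $P=S_{\tau,\tau^2}$ is the Okubo algebra; see \cite[Section 3.2]{A2} and \cite{El}. It is symmetric, and isomorphic to the space of traceless Hermitian $3\times3$ matrices with
\begin{equation}\label{E: Okubo}
x\star y=\mu_0xy+\bar\mu_0yx-\tfrac13\tr(xy)I,\qquad \mu_0=\tfrac16(3+i\sqrt3),\qquad (x|y)=\tfrac16\tr(xy).
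\end{equation}
In this model, $\Aut(P)=PSU_3$ acts by conjugation. Note that $S_{\tau,g}=P_{1,\tau g}$.

\begin{Cor}\label{C: Conjugation} Each algebra of sign $(+,\pm)$ is isomorphic to $S_{t,g}$ for a unique $t\in\Delta$ and some $g\in O_8$.
\begin{enumerate}[(i)]
\item For $t\neq\tau$, the isomorphisms $S_{t,g}\to S_{t,g'}$ are the maps $\varepsilon\gamma$, where $\varepsilon=\pm1$, $\gamma\in G_2$ commutes with $t$, and $g'=\varepsilon\gamma g\gamma^{-1}$.
\item The isomorphisms $P_{1,h}\to P_{1,h'}$ are the maps $\varepsilon\gamma$, where $\varepsilon=\pm1$, $\gamma\in\Aut(P)$ and $h'=\varepsilon\gamma h\gamma^{-1}$.
\end{enumerate}
\end{Cor}

\begin{proof} Only (ii) remains. If $\phi\in\Tri(P)$ has $\phi_1=\phi_0$, then $\theta(\phi)=\phi\cdot(1,\varepsilon,\varepsilon)$ for a sign $\varepsilon$. Thus $\phi=(\varepsilon\gamma,\varepsilon\gamma,\gamma)$ with $\gamma\in\Aut(P)$.
\end{proof}

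\section{A Description of the Regular Algebras}
Only for $t=1$ and $t=\tau$ does the group acting in Corollary \ref{C: Conjugation} fail to preserve $\HH$. In these two cases we cut it down using covariants of the second map.

For $g\in O_8$, set $a=\im g(1)$ and $b=\im g^{-1}(1)$. Since $\mathfrak{so}_7=\mathfrak g_2\oplus\im\OO$, there are unique $\delta\in\mathfrak g_2$ and $c\in\im\OO$ with
\[\im\left(g(x)-g^{-1}(x)\right)=\delta(x)+\im(cx)\qquad\text{for all }x\in\im\OO.\]
For $\gamma\in G_2$, replacing $g$ by $\varepsilon\gamma g\gamma^{-1}$ replaces $(a,b,c,\delta)$ by $\varepsilon(\gamma a,\gamma b,\gamma c,\gamma\delta\gamma^{-1})$. For $x,y\in\im\HH$, let $\delta_{x,y}\in\mathfrak g_2$ be the derivative of $\eta\mapsto\gamma_{\exp(\eta x),\exp(\eta y)}$ at $\eta=0$.

\begin{Def} The map $g$ is \emph{$S$-regular} if $\delta\neq0$ or $\dim\langle a,b,c\rangle\geq2$. An $S$-regular map is \emph{adapted} if either
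\begin{enumerate}[(i)]
\item $\delta=\delta_{x,y}$, where $|y|<|x|$ or $x=0\neq y$, or
\item $\delta=0$, and the first linearly independent pair among $(a,b)$, $(a,c)$, $(b,c)$ lies in $\HH$.
\end{enumerate}
\end{Def}

For a linear map $h$ on an Okubo algebra, set $\rho(h)=\sum_n e_n\star h(e_n)$. This does not depend on the orthonormal basis $(e_n)$. If $h$ is orthogonal, let $\pi_\pm$ be the orthogonal projection onto $E_\pm=\ker(h\mp1)$, and set
\[(\rho_1,\rho_2)=\begin{cases}\left(\rho(h),\rho(h^{-1})\right)&\text{if }\det h=1,\\ \left(\rho(\pi_+-\pi_-),\rho(\pi_++\pi_-)\right)&\text{if }\det h=-1.\end{cases}\]

\begin{Def} The map $h$ is \emph{$P$-regular} if $(\rho_1,\rho_2)\neq(0,0)$. In that case we set $w(h)=x\star x$, where $x$ is the first non-zero vector among $\rho_1,\rho_2$.
\end{Def}

Thus $w(h)\neq0$, and $w(\pm\gamma h\gamma^{-1})=\gamma w(h)$ for each isomorphism $\gamma$ of Okubo algebras.

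We call an algebra of sign $(+,\pm)$ \emph{exceptional} if it is isomorphic to $S_{1,g}$ with $g$ not $S$-regular, or to $P_{1,h}$ with $h$ not $P$-regular. By Corollary \ref{C: Conjugation}, this does not depend on the choice of $g$ or $h$. The other algebras of sign $(+,\pm)$ are called \emph{regular}, and form a full subcategory $\mathcal R$ of $\mathcal A_8$.

Set
\[W=\{w\in\HH\setminus\{0\}\mid \re w>|w|/2\ \text{ or }\ w=-|w|\}.\]
Let $X$ be the set of all $(p,q,g)\in\Sp^3\times\Sp^3\times O_8$ satisfying one of the following conditions.
\begin{enumerate}
\item[(X1)] $1/2<\re p<\re q$.
\item[(X2)] $p=1$ and $\re q\notin\{1,-1/2\}$.
\item[(X3)] $p=q=1$, and $g$ is adapted.
\item[(X4)] $p=1$ and $\re q=-1/2$. Moreover, with $f=\gamma_{1,q}$, the map $fg$ on the Okubo algebra $S_{f,f^2}$ is $P$-regular and $w(fg)\in W$.
\end{enumerate}
The group $L=G_2^\HH\times\{\pm1\}$ acts on $\Sp^3\times\Sp^3\times O_8$ by
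\begin{equation}\label{E: Action}
(\gamma_{r,s},\varepsilon)\cdot(p,q,g)=\left(\kappa_r(p),\kappa_s(q),\varepsilon\gamma_{r,s}g\gamma_{r,s}^{-1}\right),
\end{equation}
and preserves $X$. The groupoid ${}_LX$ has object set $X$, and its morphisms $x\to x'$ are the elements of $L$ taking $x$ to $x'$. The next result is a description in the sense of Dieterich \cite{D}.

\begin{Thm}\label{T: Description} The functor ${}_LX\to\mathcal R$, given on objects by $(p,q,g)\mapsto S_{\gamma_{p,q},g}$ and on morphisms by $(\gamma,\varepsilon)\mapsto\varepsilon\gamma$, is an equivalence of categories.
\end{Thm}

\begin{proof} Under $L$, each object is equivalent to one with $(p,q)=(e^{i\alpha},e^{i\beta})$ and $\alpha,\beta\in[0,\pi]$. The pairs arising in this way correspond bijectively to the elements $t=t_{\alpha,\beta}$ of $\Delta$. The functor is well defined by Proposition \ref{P: Triality}, and faithful since $\varepsilon\gamma(1)=\varepsilon$. By Corollary \ref{C: Conjugation}, denseness and fullness can be checked for each $t$ separately. For $t\neq1,\tau$ they follow from Proposition \ref{P: First}(iii).

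Let $t=1$. We must show that each $S$-regular map is $G_2$-conjugate to an adapted one, and that $\gamma\in G_2$ preserves $\HH$ if $g$ and $\pm\gamma g\gamma^{-1}$ are both adapted.

A non-zero $\delta\in\mathfrak g_2$ is conjugate to an element $\delta_{\alpha i,\beta i}$ of the Weyl chamber $0\leq\beta\leq\alpha$, and $\delta_{\alpha i,\alpha i}$ is conjugate to $\delta_{0,2\alpha i}$. If $\delta=0$, we use the fact that any two octonions can be moved into $\HH$ by $G_2$. This gives the first assertion.

For the second, we recover $\HH$ from an adapted map. The eigenvalues of $\delta_{x,y}$ are $0,0,\pm2i|x|$ on $\HH$ and $\pm i(|x|\pm|y|)$ on $\HH z$. So if $\dim\ker\delta=4$, then $\HH=\ker\delta$. If $\dim\ker\delta=2$, then $\HH$ is the sum of $\ker\delta$ and the eigenspace of the largest eigenvalue of $-\delta^2$. If $\delta=0$, then $\HH$ is generated by the first independent pair. These recipes are $G_2$-equivariant and insensitive to the sign of $g$, so $\gamma(\HH)=\HH$.

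Let $t=\tau$. The centralizer of $\tau$ in $G_2^\HH$ is the connected four-dimensional group $U=\{\gamma_{r,s}\mid s\in\Sp^1\}$, and $T\subset U\subset\Aut(P)$. We must show that each non-zero $\Aut(P)$-orbit in $P$ meets $W$, and that an automorphism taking a point of $W$ into $W$ lies in $U$.

Now $P$ is the adjoint module of $PSU_3$, and $\C$ is the fixed space of the maximal torus $T$. The Weyl group acts on $\C$ as a dihedral group of order six. The stabilizer of a non-zero point of $\C$ is $T$, except on the three walls, where it is connected of dimension four. As $U$ fixes $1$, the real axis is a wall and the stabilizer of $\pm1$ is $U$. Hence the points of $\C\setminus\{0\}$ with argument in $[0,\pi/3)\cup\{\pi\}$ form a transversal for $P\setminus\{0\}$, and their stabilizers lie in $U$. Since $W$ is the union of the $U$-orbits of these points, both assertions follow.
\end{proof}

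\section{The Exceptional Algebras}
We now classify the maps which are not regular, up to conjugation and sign. One parameter set occurs twice. The maps
\begin{equation}\label{E: Moves}
(\mu,\xi)\mapsto(\mu,-\xi),\qquad(\mu,\xi)\mapsto(\bar\mu,\bar\xi),\qquad(\mu,\xi)\mapsto(-\mu,i\xi)
\end{equation}
generate a group of order eight acting on the pairs of complex numbers with $\mu\in\Sp^1\setminus\{\pm1\}$ and $|\xi|\leq1$. With the convention $\arg0=0$, a transversal is
\[\Omega=\{(\mu,\xi)\mid 0<\arg\mu<\pi/2,\ 0\leq\arg\xi<\pi\}\cup\{(i,\xi)\mid |\arg\xi|\leq\pi/4\}.\]

\subsection{Isotopes of the Para-Octonions}
For $|\xi|\leq1$, set
\[E_\xi=\left\langle j,\ z,\ \sqrt{1-|\xi|^2}\,k+\xi(jz)\right\rangle\subset\C^\bot.\]

\begin{Prp}\label{P: Para} A transversal for the action of $G_2\times\{\pm1\}$ on the maps which are not $S$-regular consists of the following maps, where $\eta\in[0,\pi/2]$.
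\begin{enumerate}[(i)]
\item The maps $\sigma_E$, where $E\subseteq\im\OO$ or its orthogonal complement in $\im\OO$ is one of $0$, $\langle i\rangle$, $\langle i,j\rangle$ and $\langle i,j,k\cos\eta+z\sin\eta\rangle$.
\item The maps $g_0\oplus g_1$ on $\C\oplus\C^3$, where $g_0$ is $x\mapsto\mu x$ or $x\mapsto\mu\bar x$, and $g_1$ and $\lambda,\mu\in\Sp^1$ are as in one row of the table
\[\begin{array}{l|l}
g_1&\text{condition}\\\hline
\diag(\lambda,\lambda,\lambda)\ \text{ or }\ \diag(\lambda,\lambda,-\bar\lambda)&0<\arg\lambda<\pi/2\\
\diag(i,i,i)&\re\mu\geq0\\
\sigma_E\ \text{ with }E=0,\ \langle j\rangle\text{ or }\langle j,k\cos\eta+z\sin\eta\rangle&\im\mu>0\\
\sigma_{E_\xi}&(\mu,\xi)\in\Omega.
\end{array}\]
\end{enumerate}
\end{Prp}

\begin{proof} Let $\delta=0$ and set $N=g-g^{-1}$. We have $a=b=c=0$ if and only if $N=0$ and $g(1)=\pm1$. In that case exactly one of $\pm g$ equals $\sigma_E$ with $E\subseteq\im\OO$. By the transitivity recalled in Section 2, each subspace of $\im\OO$ of dimension at most three is conjugate to one listed in (i). The number $\cos\eta$ is an invariant, as it equals $|(xy|w)|$ for any orthonormal basis $(x,y,w)$. This gives (i).

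Otherwise we may assume that $\langle a,b,c\rangle=\langle i\rangle$, and the remaining equivalences are generated by $SU_3$, $\gamma_{j,j}$ and the sign. Then $g(1)\in\C$, and $N$ acts on each of $\C$ and $\C^\bot$ as a real multiple of $i$. We claim that $g(\C)=\C$. Indeed, $g$ commutes with $N$. If $N(1)\neq0$, then $g(i)\in\langle Ng(1)\rangle\subseteq\C$. If $N(1)=0\neq N$, then $\C=\ker N$. If $N=0$, then $g^2=1$ and $\C=\langle1,g(1)\rangle$.

Thus $g=g_0\oplus g_1$ with $g_0$ as stated and $g_1-g_1^{-1}\in\R i$. Conversely, such a map has $\delta=0$, and it has $\langle a,b,c\rangle=\langle i\rangle$ unless $g_1^2=1$ and $\mu=\pm1$. The group $SU_3$ fixes $g_0$, while $\gamma_{j,j}$ and the sign replace $\mu$ by $\bar\mu$ and $-\mu$.

If $g_1\neq g_1^{-1}$, then $g_1$ is complex linear, and its eigenvalues have the same non-zero imaginary part. It is therefore $SU_3$-conjugate to exactly one of the matrices $\diag(\lambda,\lambda,\lambda)$ with $\lambda^2\neq1$ and $\diag(\lambda,\lambda,-\bar\lambda)$ with $\lambda^4\neq1$. The remaining equivalences take $(\lambda,\mu)$ to $(\bar\lambda,\bar\mu)$ and $(-\lambda,-\mu)$. This gives the first two rows.

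If $g_1^2=1$, then after a change of sign $g_1=\sigma_E$ with $\dim E\leq3$. The subspaces in the third row represent the $SU_3$-orbits with $\dim E\leq2$, the invariant of a plane with orthonormal basis $(x,y)$ being $|(ix|y)|$. Each of these orbits is stable under $\gamma_{j,j}$, which gives the third row.

Let $\dim E=3$. The skew form $(ix|y)$ has a non-zero radical on $E$. We use $SU_3$ to move a unit vector of the radical to $z$, and a unit vector of $E$ orthogonal to it to $j$. Then $E=E_\xi$ for some $\xi$. If the columns of the complex matrix $M$ are a real orthonormal basis of $E$, then $(\det M)^2=\xi^2$. Since $\diag(1,-1,-1)$ maps $E_\xi$ to $E_{-\xi}$, the number $\xi^2$ is a complete $SU_3$-invariant. It is conjugated by $\gamma_{j,j}$. If $M'$ is a corresponding matrix for the complement of $E$ in $\C^3$, then $MM^t+M'M'^t=0$, so the sign replaces $\xi^2$ by $-\xi^2$. The equivalences are thus those of \eqref{E: Moves}, which gives the last row.
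\end{proof}

\subsection{Isotopes of the Okubo Algebra: Determinant $1$}
For the rest of this section we use the model \eqref{E: Okubo}. Let $F\subset P$ be the plane of diagonal matrices, and $T_0\subset PSU_3$ the diagonal torus.

Let $M_1=\diag(1,\omega,\omega^2)$, and let $M_2$ be a cyclic permutation matrix. Their images generate a subgroup $\Pi\simeq\Z_3^2$ of $PSU_3$. The matrices $M^v=M_1^{v_1}M_2^{v_2}$, for $v\in\F_3^2\setminus\{0\}$, form a basis of $P\otimes\C$ and afford the eight non-trivial characters of $\Pi$. Thus $P$ is the sum of four inequivalent irreducible $\Pi$-modules $P_v=P\cap(\C M^v+\C M^{-v})$. The normalizer of $\Pi$ is the Hessian group $\Pi\rtimes SL_2(\F_3)$, which permutes the lines $\C M^v$ through the natural action on $\F_3^2$; see \cite{AD}.

Let $\Lambda\simeq(\Sp^1)^4$ be the set of all functions $\lambda:\F_3^2\setminus\{0\}\to\Sp^1$ with $\lambda(-v)=\overline{\lambda(v)}$. Define $h_\lambda\in SO(P)$ by $h_\lambda(M^v)=\lambda(v)M^v$. These are all the orthogonal maps commuting with $\Pi$.

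\begin{Lma}\label{L: Traceless} A map $h\in SO(P)$ fails to be $P$-regular if and only if it is conjugate under $\Aut(P)$ to some $h_\lambda$.
\end{Lma}

\begin{proof} The vectors $\rho(h_\lambda^{\pm1})$ are fixed by $\Pi$, and hence vanish. Assume conversely that $\rho(h)=\rho(h^{-1})=0$.

Right multiplication by $y$ in $P_{h,1}$ has trace $\sum_n(h(e_n)\star y|e_n)=(\rho(h)|y)=0$. By Corollary \ref{C: Conjugation}, $P_{h,1}\simeq S_{t,g}$ with $t\in\Delta$. For $y\in\C$, the map $x\mapsto t(x)*y$ is antilinear on $\C$ and equals $-yt$ on $\C^3$, so its trace is $-2\re(y\chi(t))$. Hence $\chi(t)=0$, which means that $t=\tau$. So $P_{h,1}\simeq P_{1,h'}$ for some $h'$, and therefore $h=\phi_1\phi_0^{-1}$ for some $\phi\in\Tri(P)$.

The lift $\psi=\theta(\phi)\phi^{-1}$ of $h$ satisfies $\theta^2(\psi)\theta(\psi)\psi=1$. Central elements satisfy the same identity, so it holds for both lifts of $h$. Applying this to the lift $\psi^{-1}$ of $h^{-1}$ gives $\psi\theta(\psi)\theta^2(\psi)=1$. Thus $\psi$ and $\theta(\psi)$ commute.

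The centralizer of $\psi$ is connected by Proposition \ref{P: Lie}(iii). Hence $\psi$, $\theta(\psi)$ and $\theta^2(\psi)$ lie in a common maximal torus of $\Tri(P)$. Let $G_h$ be the identity component of their common centralizer. It is $\theta$-stable of rank four, and $\psi$ lies in its centre. By Proposition \ref{P: Lie}(i) it has a $\theta$-stable maximal torus $R$, and $R^\theta\subset\Aut(P)$ commutes with $h$.

As $\theta^3=1$, the dimension of $R^\theta$ is even. If it is zero, then $1+\theta+\theta^2=0$ on the lattice of $R$, which is thus a free $\Z[\omega]$-module of rank two, and $R^\theta\simeq\Z_3^2$. In any case, $h$ commutes with a subgroup of $PSU_3$ isomorphic to $\Z_3^2$. Lifts to $SU_3$ of two generators either have commutator $\omega^{\pm1}$ or commute. In the first case the subgroup is conjugate to $\Pi$, and we are done. In the second we may assume that it is the $3$-torsion subgroup of $T_0$.

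The six roots are distinct and non-trivial on this subgroup. Hence $h$ rotates $F$ and multiplies the entries $x_{12},x_{23},x_{31}$ by numbers $\lambda_1,\lambda_2,\lambda_3\in\Sp^1$. Consider the sum of matrix products $m=\sum_ne_nh(e_n)$. The vectors $\rho(h)$ and $\rho(h^{-1})$ are the traceless parts of $\mu_0m+\bar\mu_0m^*$ and $\mu_0m^*+\bar\mu_0m$, so $m$ is scalar. The contribution of $F$ to $m$ is diagonal and commutes with $M_2$, hence is scalar. The remaining contribution is
\[6\diag(\bar\lambda_1+\lambda_3,\ \bar\lambda_2+\lambda_1,\ \bar\lambda_3+\lambda_2).\]
Comparing real and imaginary parts gives $\lambda_1=\lambda_2=\lambda_3$, so $h$ commutes with $\Pi$.
\end{proof}

\begin{Rk} The first step of this proof shows that the maps $h\in SO(P)$ with $\rho(h)=0$ form one $\Tri(P)$-orbit. In the language of spinors, this was proved by Witt \cite{W}.
\end{Rk}

\begin{Lma}\label{L: Pauli} Let $H$ be the centralizer of $h=h_\lambda$ in $\Aut(P)$.
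\begin{enumerate}[(i)]
\item $H$ is infinite if and only if an element of order three of $SL_2(\F_3)$ fixes $\lambda$.
\item Each conjugate $\Pi'$ of $\Pi$ which lies in $H$ is conjugate to $\Pi$ within $H$. If $H$ is finite, then $\Pi'=\Pi$.
\end{enumerate}
\end{Lma}

\begin{proof} The Lie algebra of $H$ is a $\Pi$-submodule of $\mathfrak{su}_3=iP$, hence a sum of some of the Cartan subalgebras $iP_v$. These are permuted transitively by the Hessian group, and any two of them generate $\mathfrak{su}_3$. The matrices $M^{(n,1)}$, $n\in\F_3$, span three root spaces of $T_0$, which $M_2$ permutes cyclically. So $T_0\subseteq H$ if and only if $\lambda(n,1)$ is independent of $n$, that is, if and only if $\lambda$ is invariant under $(v_1,v_2)\mapsto(v_1+v_2,v_2)$. This proves (i).

For (ii), the case $H=\Aut(P)$ is trivial. Suppose that the identity component of $H$ is a torus, say $T_0$. Then $H$ consists of monomial matrices. As $\Pi'$ lies in no torus, it meets the coset $T_0M_2$, all of whose elements are $T_0$-conjugate. We may thus assume that $M_2\in\Pi'$. Then $\Pi'\cap T_0$ has order three and commutes with $M_2$, so it is generated by $M_1$.

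Suppose that $H$ is finite, and let $G_h$ be as in the previous proof. It depends only on $h$. Since $G_h^\theta\subseteq H$, Proposition \ref{P: Lie}(i) shows that $G_h$ is a torus, and $G_h^\theta$ has order nine as above. The centralizer of $\Pi'$ in $SO(P)$ is a maximal torus containing $h$ and $\Pi'$. Its preimage in $\Tri(P)$ is a maximal torus, which is $\theta$-stable since its Lie algebra is the fixed point algebra of $\Pi'$. This torus contains $\psi$, $\theta(\psi)$ and $\theta^2(\psi)$, and so equals $G_h$. Hence $\Pi'=G_h^\theta$, and the same holds for $\Pi$.
\end{proof}

\begin{Prp}\label{P: Plus} A transversal for the action of $\Aut(P)\times\{\pm1\}$ on the maps of determinant $1$ which are not $P$-regular is $\{h_\lambda\mid\lambda\in\Lambda^+\}$.
\end{Prp}

Here $\Lambda^+$ consists of those $\lambda\in\Lambda\subset\R^{16}$ which are lexicographically largest among the functions $\pm\lambda\circ\sigma$, $\sigma\in SL_2(\F_3)$.

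\begin{proof} If $\gamma h_\lambda\gamma^{-1}=\pm h_{\lambda'}$, then $\gamma^{-1}\Pi\gamma\subseteq H$. By Lemma \ref{L: Pauli} we may multiply $\gamma$ by an element of $H$ so that it normalizes $\Pi$. Hence $h_\lambda$ and $h_{\lambda'}$ are equivalent if and only if $\lambda'=\pm\lambda\circ\sigma$ for some $\sigma$. Now apply Lemma \ref{L: Traceless}.
\end{proof}

\subsection{Isotopes of the Okubo Algebra: Determinant $-1$}
Call a subspace $E\subseteq P$ \emph{balanced} if the squares of the matrices in an orthonormal basis of $E$ sum to a scalar. By \eqref{E: Okubo}, this means that $\rho$ vanishes on the projection onto $E$. A map of determinant $-1$ thus fails to be $P$-regular precisely when $E_+$ and $E_-$ are balanced.

The space $P$ is balanced, since $\rho(1)$ is $\Aut(P)$-invariant. Hence orthogonal complements of balanced subspaces are balanced. No line is balanced, as $P$ is a division algebra.

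\begin{Lma}\label{L: Balanced}
\begin{enumerate}[(i)]
\item A balanced plane is conjugate to $F$.
\item A balanced three-dimensional subspace is conjugate to the span of three matrices supported in the positions $\{12,21\}$, $\{13,31\}$ and $\{23,32\}$, respectively.
\end{enumerate}
\end{Lma}

\begin{proof} We use orthogonal bases normalized by $\tr x^2=2$. As $\det$ is odd, we may choose one basis vector with determinant zero, hence with eigenvalues $1,0,-1$.

(i) Let $(x,y)$ be a basis with $x=\diag(1,0,-1)$. Then $y^2=\frac13\diag(1,4,1)$. Since $y$ commutes with $y^2$ and is traceless, $y=\pm\diag(1,-2,1)/\sqrt3$.

(ii) Let $(x,y,w)$ be a basis, so that $x^2+y^2+w^2=2I$. By the Cayley--Hamilton theorem, $\tr x^4=\tr y^4=\tr w^4=2$. Multiplying by $x^2$, $y^2$ and $w^2$ and taking traces, we get
\[\tr(x^2y^2)=\tr(x^2w^2)=\tr(y^2w^2)=1.\]
Choose $w$ with a unit vector $u_1$ in its kernel, so that $w^2=I-u_1u_1^*$, and rotate $(x,y)$ so that $u_1^*xu_1=0$. Then $u_2=xu_1$ is orthogonal to $u_1$, and $|u_2|^2=\tr x^2-\tr(x^2w^2)=1$.

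Extend to a unitary basis $(u_1,u_2,u_3)$. In this basis $x_{12}=x_{21}=1$, and the other entries of $x$ vanish since $\tr x^2=2$. Thus $w^2=\diag(0,1,1)$ and $y^2=\diag(1,0,1)$, so $w$ and $y$ are supported in the blocks $\{2,3\}$ and $\{1,3\}$. Now $y_{33}w_{33}=\tr(yw)=0$. By symmetry we may assume that $w$ has zero diagonal, and after rescaling $u_3$ that $w_{23}=1$. The real rotations of $\langle u_1,u_3\rangle$ then preserve $\langle x,w\rangle$, and one of them makes the diagonal of $y$ vanish.
\end{proof}

Write $x\in P$ as $(d,y,v)$, where $d\in F$ is the diagonal part, $y=x_{12}$ and $v=(x_{13},x_{23})^t$. Identify $F$ isometrically with $\C$. For $\mu\in\Sp^1$ and $|\xi|\leq1$, define
\[h_{\mu,\xi}(d,y,v)=(\mu d,\ \bar y,\ B_\xi\bar v),\qquad B_\xi=\begin{pmatrix}\xi&i\sqrt{1-|\xi|^2}\\ i\sqrt{1-|\xi|^2}&\bar\xi\end{pmatrix}.\]

\begin{Prp}\label{P: Minus} A transversal for the action of $\Aut(P)\times\{\pm1\}$ on the maps of determinant $-1$ which are not $P$-regular is
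\[\{h_{\mu,\xi}\mid(\mu,\xi)\in\Omega\}\cup\{h_{1,e^{i\eta}}\mid0\leq\eta\leq\pi/2\}.\]
\end{Prp}

\begin{proof} Consider first the maps
\begin{equation}\label{E: Shape}
(d,y,v)\mapsto(\mu d,\nu\bar y,B\bar v),\qquad \mu,\nu\in\Sp^1,\quad B=B^t\in U_2.
\end{equation}
Their restrictions to $F^\bot$ are precisely the orthogonal involutions whose fixed space is the sum of a line in the $y$-plane and the real span of a unitary basis of the $v$-space. Such a sum is balanced, and so is $F$. Hence these maps, which have determinant $-1$, are not $P$-regular.

Conjugation by $\diag(t_1,t_2,1)$ multiplies $\nu$ by $(t_1/t_2)^2$ and $B_{mn}$ by $t_mt_n$. We can thus achieve $\nu=1$ and $\det B=1$, and adjust the sign of $B_{12}$. These two equations are preserved only if $t_1=\pm t_2$ and $t_1^4=1$. It follows that \eqref{E: Shape} is $T_0$-conjugate to $h_{\mu,\xi}$, with $\xi$ determined exactly up to sign. The transposition of the first two coordinates takes $h_{\mu,\xi}$ to $h_{\bar\mu,\bar\xi}$. Taking $t_1^2=-i$ and $t_1t_2=-1$ conjugates $-h_{\mu,\xi}$ to $h_{-\mu,i\xi}$. So $T_0$, the transposition and the sign induce exactly the equivalences \eqref{E: Moves}.

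Now let $h$ have determinant $-1$ and balanced $E_\pm$. These spaces have odd dimension, different from $1$ and $7$. Up to sign, $(\dim E_+,\dim E_-)$ is therefore $(5,3)$ or $(3,3)$.

In the first case, Lemma \ref{L: Balanced}(ii) applied to $E_-$ shows that $h$ is conjugate to a map \eqref{E: Shape} with $\mu=1$ and $B$ diagonal. It is hence conjugate to $h_{1,e^{i\eta}}$ with $0\leq\eta\leq\pi/2$. For this map, $E_-$ consists of the matrices with zero diagonal and
\[(x_{12},x_{13},x_{23})=\left(is_1,\ ie^{i\eta/2}s_2,\ ie^{-i\eta/2}s_3\right),\qquad s_1,s_2,s_3\in\R.\]
On this space
\begin{equation}\label{E: Det}
\det x=2s_1s_2s_3\sin\eta.
\end{equation}
The maximum of $\det$ on the unit sphere of $E_-$ thus determines $\eta$.

In the second case, $h$ rotates the balanced plane $F'=(E_++E_-)^\bot$ by an angle not in $\pi\Z$. By Lemma \ref{L: Balanced}(i), $F'$ consists of the elements of $P$ which are diagonal in some unitary basis $(u_1,u_2,u_3)$. Then $u_n^*xu_n=0$ for all $x\in E_+$. Choose coordinates in which $E_+$ is as in Lemma \ref{L: Balanced}(ii).

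If some $u_n$ has no zero coordinate, we rescale the coordinates to make it real. Then $E_+$ is the space of purely imaginary matrices in $P$, and $F'$ consists of real matrices. A real rotation takes $F'$ to $F$ and preserves $E_+$.

If each $u_n$ has a zero coordinate, then one of them lies on a coordinate axis, since orthogonal vectors in $\C^3$ with supports of size two have the same support. We may take this to be the third axis, and an element of $U_2$ then takes $F'$ to $F$.

Either way $h$ takes the form \eqref{E: Shape} with $\mu\neq\pm1$, so it is equivalent to $h_{\mu,\xi}$ with $(\mu,\xi)\in\Omega$.

Finally, an equivalence between two such maps preserves $F$, and so is given by a monomial matrix. If $|\xi|<1$, the $y$-plane is the only one of the three off-diagonal coordinate planes preserved by $h_{\mu,\xi}$. If $|\xi|=1$, then $h_{\mu,\xi}$ acts on $x_{12},x_{23},x_{31}$ by reflections $x\mapsto\nu_n\bar x$. Conjugation by $T_0$ can make the three $\nu_n$ equal, so $h_{\mu,\xi}$ commutes with an element of $T_0M_2$. In both cases the monomial matrix may be assumed to preserve the third axis. The parameters are then related by \eqref{E: Moves}, and coincide if both pairs lie in $\Omega$.
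\end{proof}

\section{Classification of $\mathcal A_8$}
It remains to find a transversal for the action \eqref{E: Action}. We normalize one linear component of $g$, called the pivot. Its stabilizer acts on the other components in a simple way, which we treat first.

\subsection{Elementary Modules}
Let $K$ be a compact Lie group. We call an orthogonal $K$-module \emph{elementary} if it has dimension at most two, or if it is $\R^3$ or the space $\mathrm{Sym}$ of traceless symmetric $3\times3$ matrices, with $K$ acting through $\pm SO_3$. Each module below is given a fixed ordered basis, which for $\im\HH$ and its coordinate subspaces is taken from $(i,j,k)$. The lexicographic order is denoted by $\succeq$.

\begin{Def}\label{D: Reduced} Let $U_1,\ldots,U_n$ be elementary, and let $\bar K$ be the image of $K$ in $O(U_1)$. A sequence $(x_1,\ldots,x_n)$ with $x_m\in U_m$ is \emph{$K$-reduced} if $x_1$ satisfies the applicable condition in the table below, and $(x_2,\ldots,x_n)$ is reduced for the stabilizer of $x_1$. The empty sequence is reduced.
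\[\begin{array}{l|l}
\text{case}&\text{condition on }x_1\\\hline
\bar K\text{ finite}&x_1\succeq\sigma x_1\text{ for all }\sigma\in\bar K\\
U_1=\R^m,\ \bar K\supseteq SO_m,\ m\in\{2,3\}&x_1=(l,0,\ldots,0),\ l\geq0\\
U_1=\mathrm{Sym},\ \bar K=SO_3&x_1=\diag(l_1,l_2,l_3),\ l_1\geq l_2\geq l_3\\
U_1=\mathrm{Sym},\ \bar K=\pm SO_3&x_1=\diag(l_1,l_2,l_3),\ l_1\geq l_2\geq0
\end{array}\]
In the only other case, $\dim U_1\in\{3,5\}$ and the identity component of $\bar K$ is a circle. Then $U_1$ is the sum of the fixed line of this circle and one or two planes, which it rotates at different speeds. These summands are $K$-stable. We replace $x_1$ by its components in them, in order of increasing speed, before applying the table.
\end{Def}

\begin{Lma}\label{L: Elementary} The $K$-reduced sequences form a transversal for the action of $K$ on $U_1\oplus\cdots\oplus U_n$. It is a finite union of sets, each defined by finitely many linear equations and inequalities.
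\end{Lma}

\begin{proof} Each row of the table gives a transversal for $U_1$. This transversal splits into finitely many linearly defined pieces on which the stabilizer is constant. Elementary modules remain elementary for closed subgroups, so both claims follow by induction on the total dimension.
\end{proof}

\subsection{Pivots}
Decompose $g\in O_8$ into blocks $g_{mn}\in\End(\HH)$ by
\[g(x+yz)=(g_{11}x+g_{12}y)+(g_{21}x+g_{22}y)z.\]
Under $(\gamma_{r,s},\varepsilon)\in L$, the block $g_{11}$ becomes $\varepsilon\kappa_rg_{11}\kappa_r^{-1}$. Each $C\in\{g_{21},g_{12}^t\}$ becomes
\begin{equation}\label{E: C}
x\mapsto\varepsilon sC(\bar rxr)\bar r.
\end{equation}
Let $y_1,y_2$ be the quaternions $C(1)$ and $C(i)i+C(j)j+C(k)k$ for $C=g_{21}$, and let $y_3,y_4$ be those for $C=g_{12}^t$. Each of them transforms by $y\mapsto\varepsilon sy\bar r$.

With $(e_0,e_1,e_2,e_3)=(1,i,j,k)$, there are unique real numbers $d_{mn}$ such that $g_{22}(x)=\sum d_{mn}e_mxe_n$. The matrix $D=(d_{mn})_{m,n\geq1}$ becomes $\varepsilon\kappa_sD\kappa_r^{-1}$. The scalar $d_{00}$ and the vectors $(d_{m0})_{m\geq1}$ and $(d_{0n})_{n\geq1}$ transform by $\varepsilon$, $\varepsilon\kappa_s$ and $\varepsilon\kappa_r$, respectively.

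We distinguish three $L$-invariant types of maps $g$.
\begin{enumerate}
\item[(R1)] Some $y_n$ is non-zero. The \emph{pivot} is the first such $y_n$. It is \emph{normal} if it is real and positive.
\item[(R2)] All $y_n$ vanish, but $(g_{21},g_{12}^t)\neq(0,0)$. The pivot is the first non-zero map in this pair. It is normal if it equals $\diag(0,l_1,l_2,-l_1-l_2)$ with $l_1\geq l_2\geq0$.
\item[(R3)] $g_{21}=g_{12}=0$. The pivot is $D$. It is normal if it equals $\diag(l_1,l_2,l_3)$ with $l_1\geq l_2\geq l_3\geq0$.
\end{enumerate}
We identify $G_2^\HH$ with $G_2^\HH\times\{1\}\subset L$, and set $\zeta=(\gamma_{1,-1},-1)$. This central element changes the signs of $g_{11}$ and $g_{22}$, and fixes $p$, $q$, $g_{12}$ and $g_{21}$.

\begin{Lma}\label{L: Pivot} The $L$-orbit of a pivot contains exactly one normal pivot. The stabilizer $K\subseteq L$ of the latter is as follows.
\begin{enumerate}
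\item[(R1)] $K\simeq SO_3\times\Z_2$ is generated by $\zeta$ and all $\gamma_{r,r}$.
\item[(R2)] $K$ is generated by $\zeta$, $\gamma_{i,i}$ and $\gamma_{j,j}$, together with all $\gamma_{r,r}$ with $r\in\langle1,k\rangle$ if $l_1=l_2$, and all $\gamma_{r,\bar r^3}$ with $r\in\langle1,j\rangle$ if $l_2=0$.
\item[(R3)] $K=\{(\gamma_{r,s},\varepsilon)\mid\varepsilon\kappa_sD=D\kappa_r\}$.
\end{enumerate}
\end{Lma}

\begin{proof} Type (R1) is immediate, and type (R3) is the singular value decomposition.

Let $C$ be a pivot of type (R2). Using \eqref{E: C}, choose $r$ so that $C(i),C(j),C(k)$ are pairwise orthogonal with $C(i)\neq0$, and then $s$ so that $C(i)=l_1i$ with $l_1$ real. Write $C(j)=xj$ and $C(k)=x'k$. The vanishing of the $y_n$ gives $l_1+x+x'=0$, and orthogonality to $i$ gives $x\bot k$ and $x'\bot j$. Hence $x=l_2+li$ and $x'=l_3-li$ with $l,l_2,l_3$ real. Now $0=(xj|x'k)=l(l_2+l_3)=-ll_1$, so $l=0$ and $C$ is diagonal. Permuting the axes and changing the sign makes $C$ normal. It is unique since its singular values on $\im\HH$ are $l_1+l_2\geq l_1\geq l_2$.

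The listed elements fix $C$. For $\gamma_{r,\bar r^3}$ this holds because $C(\bar rxr)\bar r=r^3C(x)$ for $x\in\langle i,k\rangle$ when $l_2=0$. Conversely, $\gamma_{r,s}\mapsto\kappa_r$ is injective on $K\cap G_2^\HH$, and its image lies in the stabilizer of $C^tC$ in $SO_3$. The group generated by the listed elements of $G_2^\HH$ already maps onto this stabilizer.
\end{proof}

By the \emph{components} of a map in $\End(\HH)$ we mean, in this order, its upper left matrix entry, the rest of its first column, the rest of its first row, and the trace, skew part and traceless symmetric part of the remaining $3\times3$ block. To a triple $(p,q,g)$ with normal pivot we attach a sequence in elementary $K$-modules, as follows.
\begin{itemize}
\item In type (R1), and in type (R2) with $l_2>0$, take $\im p$, $\im q$, and the components of $g_{11},g_{12},g_{21},g_{22}$. Here $K$ acts on each block by conjugation with $\kappa_r$ and a sign.
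\item In type (R2) with $l_2=0$, take the projections of $p$ and $q$ to $\langle1,j\rangle$ and $\langle i,k\rangle$. Then divide $g$ into sixteen $2\times2$ blocks according to the planes $\langle1,j\rangle$, $\langle i,k\rangle$, $\langle1,j\rangle z$, $\langle i,k\rangle z$, and take the two summands of each block that have the forms $\left(\begin{smallmatrix}x&-y\\y&x\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}x&y\\y&-x\end{smallmatrix}\right)$. These range over $K$-stable planes, since each element of $K$ preserves the four planes and has the same determinant on all of them.
\item In type (R3), take $\im p$, $\im q$, the components of $g_{11}$, and then $d_{00}$, $(d_{m0})$, $(d_{0n})$.
\end{itemize}
The triple is called \emph{reduced} if its pivot is normal and its sequence is $K$-reduced.

\begin{Prp}\label{P: Normal} The reduced triples form a transversal for the action \eqref{E: Action}. It is a finite union of subsets of $\Sp^3\times\Sp^3\times O_8$, each defined by finitely many linear equations and inequalities in $p$, $q$ and the entries of $g$.
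\end{Prp}

\begin{proof} By Lemma \ref{L: Pivot}, each orbit contains triples with normal pivot, and these form a single $K$-orbit. A triple is determined by its pivot, its sequence and the invariants $\re p$ and $\re q$, and the sequence depends linearly and $K$-equivariantly on it. Lemma \ref{L: Elementary} thus gives the first claim. It also gives the second, because $K$ depends only on the type and on which of the inequalities for the $l_n$ are strict.
\end{proof}

\subsection{The Classification}

\begin{Thm}\label{T: Main} Let $\mathcal N$ be the list consisting of
\begin{enumerate}[(i)]
\item the algebras $S_{\gamma_{p,q},g}$, where $(p,q,g)\in X$ is reduced;
\item the algebras $S_{1,g}$, where $g$ is listed in Proposition \ref{P: Para};
\item the algebras $P_{1,h_\lambda}$, where $\lambda\in\Lambda^+$;
\item the algebras $P_{1,h_{\mu,\xi}}$, where $(\mu,\xi)\in\Omega$, or $\mu=1$ and $\xi=e^{i\eta}$ with $0\leq\eta\leq\pi/2$.
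\end{enumerate}
Let $\mathcal N^-$ consist of the algebras in \textup{(iv)} and those in \textup{(i)} and \textup{(ii)} with $\det g=-1$. Then every eight-dimensional real division composition algebra is isomorphic to exactly one member of the list
\[\mathcal N\ \cup\ \{A^{\mathrm c}\mid A\in\mathcal N^-\}\ \cup\ \{A^{\mathrm{cc}}\mid A\in\mathcal N^-\}.\]
\end{Thm}

\begin{proof} By Theorem \ref{T: Description} and Proposition \ref{P: Normal}, the algebras (i) classify $\mathcal R$. By Corollary \ref{C: Conjugation} and Propositions \ref{P: Para}, \ref{P: Plus} and \ref{P: Minus}, the algebras (ii)--(iv) classify the exceptional algebras. So $\mathcal N$ classifies the algebras of sign $(+,\pm)$, and $\mathcal N^-$ those of sign $(+,-)$. Lemma \ref{L: Shift} accounts for the other two signs.
\end{proof}

\begin{Ex}\label{Ex: Generic} Let $0<\beta<\alpha<\pi/3$ and $0<\eta<\pi$, and set
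\[p=\cos\alpha+i\sin\alpha,\qquad q=\cos\beta+(i\cos\eta+j\sin\eta)\sin\beta.\]
Let $e=x+lz$ be a unit vector with $x\in\HH$, $\re x>0$ and $l>0$. Let $g=\sigma_{\langle1-e\rangle}g'$, where $g'\in O_7$ is any orthogonal map fixing $1$.

Then $(p,q,g)$ satisfies (X1) and has the normal pivot $y_1=l$. Its sequence begins with $\im p$, $\im q$ and $\re x$, which satisfy Definition \ref{D: Reduced} with successive stabilizers $SO_2\times\Z_2$, $\Z_2$ and $1$. So the triple is reduced. We obtain pairwise non-isomorphic algebras with trivial automorphism group, depending on $3+4+21=28$ free parameters. They form the generic part of $\mathcal N$.
\end{Ex}

\begin{Rk} At the other extreme, the four algebras with derivation algebra $\mathfrak g_2$ are $S$, $S_{1,\sigma_{\im\OO}}$ and the two shifts of the latter. The three classes in the category $\mathcal D_{3,5}$ of \cite{A2} are represented by $P_{1,h_{1,1}}$ and its two shifts.
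\end{Rk}

\section{Algebras with Finite Automorphism Group}
The automorphism group of $A\in\mathcal A_8$ is compact, so it is finite precisely when $A$ has no non-zero derivations. Below, $D_8$ and $Q_8$ are the dihedral and quaternion groups of order eight, and $Q_8$ acts on $\Z_3^2$ as the Sylow $2$-subgroup of $SL_2(\F_3)$.

\begin{Thm}\label{T: Groups} A finite group is the automorphism group of some $A\in\mathcal A_8$ if and only if it is isomorphic to one of
\[1,\quad\Z_2,\quad\Z_3,\quad\Z_4,\quad\Z_2^2,\quad\Z_2^3,\quad\Z_3^2,\quad\mathfrak S_3,\quad D_8,\quad Q_8,\quad\mathfrak A_4,\quad\mathfrak S_4,\quad\Z_3^2\rtimes Q_8.\]
\end{Thm}

\begin{proof} By Lemma \ref{L: Shift} we may assume that $A\in\mathcal N$. Let $\Gamma=\Aut(A)$ be finite. Note that the list contains all groups of order dividing eight, except $\Z_8$ and $\Z_4\times\Z_2$.

\emph{Regular algebras.} Here $\Gamma$ is the stabilizer in $L$ of a reduced triple, so $\Gamma\subseteq K$.

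In type (R1), and in type (R2) with $l_2>0$, we have $K\subseteq SO_3\times\{1,\zeta\}$. If a rotation of order greater than two fixes a vector or a symmetric matrix, then so do all rotations about its axis. Hence $\Gamma_0=\Gamma\cap SO_3$ embeds in $\Z_2^2$, and $\Gamma$ has order dividing eight and exponent dividing four. An element of order four is $\zeta$ times a quarter turn, which centralizes no subgroup $\Z_2^2$ of $SO_3$. So $\Gamma$ is in the list.

In type (R2) with $l_2=0$, we have $K\simeq O_2\times\{1,\zeta\}$. Since $g_{11}(1)\neq0$, we have $\zeta\notin\Gamma$, so $\Gamma$ embeds in $O_2$. For $r=e^{j\eta/2}$, the map $\gamma=\gamma_{r,\bar r^3}$ has the eigenvalues $1,1,e^{\pm i\eta}$ on $\HH$ and $e^{\pm i\eta},e^{\pm2i\eta}$ on $\HH z$. If $\gamma$ has order at least five, then each operator commuting with it commutes with the whole circle, so $\gamma\notin\Gamma$. If $\zeta\gamma\in\Gamma$, then $g$ anticommutes with $\gamma_{1,-1}\gamma$. The eigenvalues of this map, with multiplicities, are then symmetric about zero, which forces $e^{2i\eta}=1$. Thus $\Gamma$ is cyclic of order at most four or dihedral of order at most eight.

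In type (R3), there are $a_1,\ldots,a_4\in\Sp^3$ such that $g_{11}(x)$ is $a_1xa_2$ or $a_1\bar xa_2$, and $g_{22}(x)$ is $a_3xa_4$ or $a_3\bar xa_4$. The pair $\pm g$ determines the $a_n$ up to an even number of sign changes. We identify $\Gamma$ with its image in $G_2^\HH$, which contains $\gamma_{1,-1}$. Observe that if a rotation of order greater than two maps a quaternion $x$ to $\pm x$, then all rotations about its axis fix $x$.

If $\det g_{22}=-1$, then $\gamma_{r,s}$ takes $(a_1,\ldots,a_4)$ to $(\kappa_ra_1,\kappa_ra_2,sa_3\bar r,sa_4\bar r)$. After conjugation we may assume that $a_3=1$, and then $s=\pm r$ on $\Gamma$. So $\Gamma$ is the direct product of $\Z_2$ and a subgroup of $SO_3$, which embeds in $\Z_2^2$ by the observation.

If $\det g_{22}=1$, then $\gamma_{r,s}\in\Gamma$ if and only if $\kappa_rp=p$, $\kappa_sq=q$ and
\begin{equation}\label{E: Signs}
(\kappa_ra_1,\kappa_ra_2,\kappa_sa_3,\kappa_ra_4)=(\pm a_1,\pm a_2,\pm a_3,\pm a_4)
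\end{equation}
with an even number of minus signs. By finiteness, the $\kappa_r$ that occur form a group embedding in $\Z_2^2$, and no $\kappa_s\neq1$ fixes both $q$ and $a_3$. So at most two $\kappa_s$ occur, and $\kappa_r$ determines $\kappa_s$. Hence $|\Gamma|$ divides eight. If $|\Gamma|=8$, then $\Gamma$ has two elements with anticommuting $r$ and commuting $s$, and so is not abelian.

\emph{The algebras} (ii). Their automorphism groups are infinite. Indeed, each map in Proposition \ref{P: Para}(i) commutes with $T$ or with the circle of all $\gamma_{r,r}$, $r\in\langle1,k\rangle$. The maps in the first two rows of its table commute with $T$. For the last two rows, note that $SU_2$ fixes a complex line in $\C^3$, and that each real plane in $\C^2$ is preserved by a circle in $SU_2$.

\emph{The algebras} (iii). By Lemma \ref{L: Pauli}, $\Gamma$ is finite if and only if no element of order three fixes $\lambda$. In that case $\Gamma\simeq\Pi\rtimes\Gamma'$, where $\Gamma'=\{\sigma\mid\lambda\circ\sigma=\pm\lambda\}\subseteq Q_8$. For generic $\lambda$ we get $\Z_3^2$. If $\Gamma'\neq1$, then $-1\in\Gamma'$, so $\lambda$ is real or purely imaginary.

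On the sixteen imaginary functions $Q_8$ acts freely. Their $SL_2(\F_3)$-orbits thus have size eight, and each such function is fixed by an element of order three. A real function assigns a sign to each of the four lines in $\F_3^2$. It is fixed by no element of order three exactly when each sign occurs twice, and then $\Gamma'=Q_8$. So precisely the finite groups $\Z_3^2$ and $\Z_3^2\rtimes Q_8$ occur here.

\emph{The algebras} (iv). Let $(\mu,\xi)\in\Omega$. By the proof of Proposition \ref{P: Minus}, $\Gamma$ is a group of monomial matrices modulo scalars. Its diagonal subgroup is $\Z_4$, $\Z_2$ or $\Z_2^2$ according as $\xi=0$, $0<|\xi|<1$ or $|\xi|=1$. In the first two cases it has index at most two, and the transposition inverts the generator $\diag(i,-i,1)$ of $\Z_4$. In the third the quotient is $\Z_3$ or $\mathfrak S_3$, acting faithfully, so $\Gamma$ is $\mathfrak A_4$ or $\mathfrak S_4$.

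For $h_{1,e^{i\eta}}$, the automorphism group is the stabilizer of $E_-$, and it contains $\mathfrak A_4$ as above. For $\eta=0$ it contains $SO_3$. For $\eta>0$ it acts faithfully on $E_-$ and preserves \eqref{E: Det}, so it embeds in the symmetry group $\mathfrak S_4$ of a tetrahedron. If $\eta<\pi/2$, it also preserves the non-zero alternating form $\tr(x[y,w])$ on $E_-$, and is $\mathfrak A_4$. If $\eta=\pi/2$, then $E_-$ is conjugate to the space of real symmetric matrices with zero diagonal, and the signed permutation matrices give $\mathfrak S_4$.

\emph{Existence of the remaining groups.} Example \ref{Ex: Generic} gives the trivial group. Next take $(p,q)=(1,i)$ and $g$ of type (R3) with $\det g_{11}=\det g_{22}=1$. With $e=(1+j)/\sqrt2$ and $e'=(1+i)/\sqrt2$, condition \eqref{E: Signs} gives
\[\begin{array}{c|ccccc}
(a_1,\ldots,a_4)&(e,e',e,1)&(i,j,e,1)&(e',j,j,1)&(i,j,j,1)&(i,j,e,k)\\\hline
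\Gamma&\Z_2&\Z_4&\Z_2^2&D_8&Q_8.
\end{array}\]
Taking instead $(p,q)=(1,-1)$, $g_{11}(x)=ixj$ and $g_{22}(x)=\bar xk$ gives $\Z_2^3$.

In the last two examples $g(1)=1$, which forces $\varepsilon=1$. Let $f=t_{\alpha,\beta}$ with $0<\beta<\alpha<\pi/3$, and let $g\in SU_3$ have no zero entry. Then $\Aut(S_{f,g})$ is the centralizer of $g$ in $T$, which is $\Z_3$. Finally, let $f=\gamma_{1,-1}=\diag(1,-1,-1)$, and choose $g\in SO_3\subset SU_3$ so that $f$ and $g$ generate a dense subgroup of $SO_3$. Then $\Aut(S_{f,g})$ is the centralizer of $SO_3$ in $G_2$. It preserves the fixed space $\C$ of $SO_3$, so it is generated by the scalar matrix $\omega$ and $\gamma_{j,j}$, and is isomorphic to $\mathfrak S_3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} A. A. Albert, \emph{Absolute valued real algebras}, Ann. of Math. (2) 48 (1947), 495--501.
\bibitem{A1} S. Alsaody, \emph{Corestricted group actions and eight-dimensional absolute valued algebras}, J. Pure Appl. Algebra 219 (2015), 1519--1547.
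\bibitem{A2} S. Alsaody, \emph{Classification of the finite-dimensional real division composition algebras having a non-abelian derivation algebra}, arXiv:1404.1896.
\bibitem{A3} S. Alsaody, \emph{Composition algebras and outer automorphisms of algebraic groups}, arXiv:1504.01278.
\bibitem{AD} M. Artebani and I. Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. (2) 55 (2009), 235--273.
\bibitem{Bo} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. (2) 13 (1961), 216--240.
\bibitem{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups}, Springer, 1985.
\bibitem{Ca} A. Calder\'on, A. Kaidi, C. Mart\'in, A. Morales, M. Ram\'irez and A. Rochdi, \emph{Finite-dimensional absolute valued algebras}, Israel J. Math. 184 (2011), 193--220.
\bibitem{CKT} V. Chernousov, M.-A. Knus and J.-P. Tignol, \emph{Conjugacy classes of trialitarian automorphisms and symmetric compositions}, arXiv:1106.5115.
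\bibitem{CDD} J. A. Cuenca Mira, E. Darp\"o and E. Dieterich, \emph{Classification of the finite dimensional absolute valued algebras having a non-zero central idempotent or a one-sided unity}, Bull. Sci. Math. 134 (2010), 247--277.
\bibitem{DD} E. Darp\"o and E. Dieterich, \emph{The double sign of a real division algebra of finite dimension greater than one}, Math. Nachr. 285 (2012), 1635--1642.
\bibitem{D} E. Dieterich, \emph{A general approach to finite dimensional division algebras}, Colloq. Math. 126 (2012), 73--86.
\bibitem{El} A. Elduque, \emph{Composition algebras}, arXiv:1810.09979.
\bibitem{Fo} L. Forsberg, \emph{Four-dimensional absolute valued algebras}, project report, Uppsala University, 2009.
\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.
\bibitem{Kn} D. E. Knuth, \emph{Finite semifields and projective planes}, J. Algebra 2 (1965), 182--217.
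\bibitem{P} J. M. P\'erez-Izquierdo, \emph{Division composition algebras through their derivation algebras}, J. Algebra 303 (2006), 1--29.
\bibitem{Ra} M. I. Ram\'irez \'Alvarez, \emph{On four-dimensional absolute-valued algebras}, Proceedings of the International Conference on Jordan Structures (M\'alaga, 1997), Univ. M\'alaga, 1999, 169--173.
\bibitem{Si} J. de Siebenthal, \emph{Sur les groupes de Lie compacts non connexes}, Comment. Math. Helv. 31 (1956), 41--89.
\bibitem{W} F. Witt, \emph{Special metrics and triality}, arXiv:math/0602414.
\end{thebibliography}
\end{document}
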